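\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}
\newtheorem{prediction}{Prediction}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\HH{\mathcal{H}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\SU{\mathrm{SU}}
\def\om{\omega}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\begin{document}
\title{Spin sharpening in monitored circuits:\\ a diffusive speed limit at every measurement rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a quantum system with a conserved charge is measured locally, the outcomes gradually reveal the total charge. This is called sharpening. An Abelian charge can be revealed by one round of measurements. For the total spin of an $\SU(2)$-symmetric chain of length $L$, simulations suggest that time $L^2$ is needed however often one measures, and it has been an open problem to account for this. We prove that the sharpening time is at least of order $L^2$ at every measurement rate, for all spins up to a fixed fraction of the maximum. When the spin is also proportional to $L$, a decoder that counts singlet outcomes gives a matching upper bound. In that regime the sharpening time has exact order $L^2$ at every rate. The lower bound comes from an inequality that holds for $\SU(q)$ and any geometry, and that allows the measurements to be chosen adaptively.
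\end{abstract}

\section{Introduction}

\subsection{Background}
A monitored circuit is a sequence of local unitary gates and local measurements applied to a quantum spin system. If all these operations commute with a symmetry group, the state space splits into sectors which the circuit never mixes. An observer who knows the gates and sees the outcomes may try to infer the sector. The time this takes is the \emph{sharpening time} \cite{Ag,Ba}.

For the group $\mathrm U(1)$, the sector is a sum of commuting single-site charges, so measuring every site once reveals it. For $\SU(2)$, the sector is the total spin, and the simplest symmetric measurement asks whether two spins form a singlet or a triplet. Overlapping measurements of this kind do not commute. The question we study is whether frequent measurements can nevertheless reveal the total spin quickly, or whether a non-Abelian symmetry forces a diffusive time scale.

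We show that the second alternative holds. The reason is that the components of the spin density are conserved, so their long-wavelength modes are hardly disturbed for a long time, and yet these modes change the total spin when applied to a state.

Section~\ref{sec:setup} contains the definitions and Section~\ref{sec:lit} describes earlier work. The results are stated in Section~\ref{sec:results} and proved in the three sections after it. An appendix treats another common criterion for sharpening.

\subsection{Setup and basic notions}\label{sec:setup}
Let $q\ge2$, $N\ge4$ and $\HH=(\C^q)^{\otimes N}$. An operator is \emph{invariant} if it commutes with $g^{\otimes N}$ for all $g\in\SU(q)$. For a $q\times q$ matrix $X$, we write $X_x$ for $X$ acting at site $x$. The swap of sites $x,y$ is $\tau_{xy}$. The symbol $\|\cdot\|$ denotes the Euclidean or Hilbert--Schmidt norm, and $\|\cdot\|_{\rm op}$ the operator norm.

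By Schur--Weyl duality \cite{FH}, $\HH=\bigoplus_a V_a\otimes S_a$. Here $a=(a_1\ge\dots\ge a_q\ge0)$ runs over Young diagrams with $N$ boxes, and $V_a$, $S_a$ are irreducible representations of $\SU(q)$ and of the symmetric group. We call the summands \emph{sectors}. Let $\Pi_a$ be the projection onto sector $a$, and put $D_a=\tr\Pi_a$ and $\rho_a=\Pi_a/D_a$. Each $\Pi_a$ commutes with all invariant operators and with $\sum_xX_x$. For $q=2$, the diagram $(N/2+s,N/2-s)$ is the sector of total spin $s$, and we label it by $s$.

\begin{definition}[Monitored circuit]
An instrument on a set $e$ of sites is a family $(K_\om)$ of invariant operators acting on $e$, with $\sum_\om K_\om^*K_\om=I$. A monitored circuit consists of a fixed sequence of sets $e_1,\dots,e_T$, called its schedule, and an instrument on each $e_j$, which may depend on the earlier outcomes. For a record $\om=(\om_1,\dots,\om_T)$ put $K_\om=K_{\om_T}\cdots K_{\om_1}$. The law of the record in sector $a$ is
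\[ \P_a(\om)=\tr(K_\om\rho_aK_\om^*). \]
\end{definition}

A random gate is an instrument whose outcome is the gate itself, so the observer knows all gates. If outcomes are continuous, sums over $\om$ are to be read as integrals.

\begin{definition}[Affinity]
The affinity of two sectors is $F(a,b)=\sum_\om\sqrt{\P_a(\om)\P_b(\om)}$.
\end{definition}

The total variation distance between $\P_a$ and $\P_b$ is at most $\sqrt{1-F^2}$. Thus an affinity near $1$ means that no decoder can tell $a$ from $b$. Conversely, the Cauchy--Schwarz inequality shows that for any event $\mathcal B$,
\begin{equation}\label{eq:test}
\P_a(\mathcal B)\le\eps\ \text{ and }\ \P_b(\mathcal B^c)\le\eps\quad\Longrightarrow\quad F(a,b)\le2\sqrt\eps .
\end{equation}

\begin{definition}[Averaging]
An instrument on $e$ is averaging if, for all $x\in e$ and all $q\times q$ matrices $X$,
\[ \sum_\om K_\om^*X_xK_\om=\frac1{|e|}\sum_{y\in e}X_y . \]
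A circuit is averaging if all its instruments are.
\end{definition}

A Haar-random invariant gate on $e$ is averaging, because its law is unchanged by composition with a permutation of $e$. So is an arbitrary instrument followed by such a gate, and so is the projective measurement of $\tau_{xy}$.

\subsection{Existing literature on sharpening}\label{sec:lit}
\subsubsection{The standard model and its predicted behaviour}
The following model is due to Majidy, Agrawal, Gopalakrishnan, Potter, Vasseur and Yunger Halpern \cite{Maj}.

{\it The random brickwork circuit}: Take $q=2$ and $N=L$ sites on a ring, with $L\ge6$ even. Call $\{x,x+1\}$ an even or odd \emph{brick} according to the parity of $x$. In the \emph{brickwork schedule}, one time step consists of all even bricks followed by all odd bricks. Independently at each brick, with probability $p$ the swap $\tau$ is measured, giving $+1$ (triplet) or $-1$ (singlet). Otherwise the gate $e^{-i\phi\tau}$ is applied, with $\phi$ uniform on $[0,2\pi)$. Averaged over outcomes, either operation is the map $Y\mapsto\frac12(Y+\tau Y\tau)$. Hence the circuit is averaging.

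For a circuit with this schedule, let $F_t$ be the affinity after $t$ time steps. We define the sharpening time at spin $s$ by
\[ t_\#(s)=\min\{t: F_t(s,s+1)\le 1/2\}. \]

\begin{prediction}[\cite{Maj}]
The time needed to distinguish spin $0$ from spin $1$ has order $L^3$ for small $p$, and order $L^2$ for large $p$.
\end{prediction}

The evidence comes from exact simulations of short chains and from heuristic arguments. The authors of \cite{Maj} point out that the finite-size scaling form they use would imply sharpening faster than $L^2$ at large $p$, whereas their data there are compatible with $L^2$. They leave the analysis of the time scales open, as well as the design of efficient decoders.

\subsubsection{Related literature}
Ma and Vasseur \cite{MV} recently developed a statistical-mechanics theory of the $\SU(2)$ transition, based on a large-parameter expansion. They caution that it may miss important features of the measurement-dominated phase, and leave an analytic account of the sharpening seen there to future work. Feng, Fishchenko, Gopalakrishnan and Ippoliti \cite{FFGI} study spin sharpening on trees. We know of no earlier proof of a diffusive lower bound.

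Brahmachari, Hulse, Pfister and Marvian \cite{BHPM} measure the total spin by testing uniformly random pairs and setting aside the singlets found; see \cite{BJPM} for qudits. The circuit in Section~\ref{sec:removal} is a nearest-neighbour version of their protocol.

\subsubsection{Origins of the methods}
Acting on a state with a long-wavelength mode of a conserved density is the device behind the Mermin--Wagner theorem \cite{MW}. Variance bounds for slowly varying linear statistics are used by Ghosh and Peres \cite{GP} to decide what a partial observation of a point process determines. Proposition~\ref{prop:moments} is an operator-valued bound of that type. The dependence of the singlet frequency on the total spin underlies the heuristic for $L^3$ in \cite{Maj}. We control the fluctuations of this frequency by a variational estimate in the manner of Kipnis and Varadhan \cite{KV}.

\section{Our results}\label{sec:results}

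\subsection{Sharpening in the random brickwork circuit}

\begin{theorem}\label{thm:brick}
There are absolute constants $c,C>0$ such that the following holds for the random brickwork circuit. Let $0<p\le1$, let $0\le s<L/2$ be an integer, and put $m=L/2-s$. For all $t\ge1$,
\begin{equation}\label{eq:main}
\Big(1+\frac{C\sqrt t}{m}\,e^{16\pi^2t/L^2}\Big)^{-1}\ \le\ F_t(s,s+1)\ \le\ \frac{4L}{s+1}\sqrt{\frac{L^2+L/p}{t}} .
\end{equation}
Consequently,
\begin{equation}\label{eq:times}
c\,m^2\ \le\ t_\#(s)\ \le\ C\,\frac{L^2\,(L^2+L/p)}{(s+1)^2}.
\end{equation}
The lower bounds hold for every averaging circuit with the brickwork schedule.
\end{theorem}

Taking $s=0$ gives $t_\#(0)\ge cL^2/4$ for all $p$, including $p=1$. So there is no phase in which spin $0$ is told from spin $1$ faster than diffusively.

If $\delta L\le s\le(\frac12-\delta)L$ and $p\ge1/L$, the two bounds match:
\[ t_\#(s)\asymp L^2, \]
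with constants depending only on $\delta>0$. At such spin densities the sharpening exponent therefore has no transition in $p$. The decoder behind the upper bound uses only the numbers of singlet and triplet outcomes, and needs no knowledge of the gates.

\begin{remark}
For $t\le L^2$ and $s,s'\le L/4$, the triangle inequality bounds the total variation distance between $\P_s$ and $\P_{s'}$ by $C|s-s'|\,t^{1/4}L^{-1/2}$. Thus spins differing by much less than $L^{1/2}t^{-1/4}$ cannot be distinguished at time $t$.
\end{remark}

For bounded $s$ and fixed $p$, the theorem places $t_\#(s)$ between orders $L^2$ and $L^4$. We do not prove the predicted transition from $L^3$ to $L^2$ in that regime.

\subsection{An inequality for general circuits}
Given a schedule, let $Q_j$ be the orthogonal projection of $\R^N$ that replaces the coordinates in $e_j$ by their mean. Let $J$ be the projection onto constant vectors, and set
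\[ Q=Q_T\cdots Q_1,\qquad \nu=\|Q-J\|^2=\|Q\|^2-1 . \]
The matrix $Q$ is a discrete heat kernel, and $\nu$ counts the non-constant modes that it has not yet damped.

\begin{theorem}\label{thm:general}
Consider an averaging circuit with $|e_j|\le r$ for all $j$, and with $\nu>0$. Let the diagram $b$ be obtained from $a$ by moving one box from row $i$ to a different row $k$. Then, with $C=4^{q-1}q^2(r+32)$,
\[ F(a,b)\ \ge\ \Big(1+\frac{CN}{a_i\,\nu}\Big)^{-1/2}\Big(1+\frac{CN}{b_k\,\nu}\Big)^{-1/2}. \]
\end{theorem}

The bound depends on the circuit only through its schedule. It also applies when some outcomes are hidden or corrupted, since processing the record cannot decrease the affinity.

\begin{example}
On the torus $(\Z/L\Z)^d$, let one time step consist of an even and an odd layer in each coordinate direction. Then $Q$ is the $d$-th tensor power of the one-dimensional matrix, and \eqref{eq:return} below gives $\nu+1\ge(L/6\sqrt t)^d$. If $a_i,b_k\ge\delta N$ and $t\le L^2/144$, it follows that
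\[ 1-F_t(a,b)\le C_{q,d,\delta}\,(t/L^2)^{d/2}. \]
So the diffusive speed limit holds for every $q$ and in every dimension.
\end{example}

\begin{example}
Let $q=2$, $a=(N-1,1)$ and $b=(N,0)$, and let every step be a swap measurement. Under $\P_b$ all outcomes are triplets. The module $S_a$ is the space of mean-zero vectors in $\R^N$, on which the triplet projection at step $j$ acts as $Q_j$. Hence $F(a,b)^2=\nu/(N-1)$. This matches Theorem~\ref{thm:general} up to a constant factor, for every schedule with $\nu\ge1$.
\end{example}

\subsection{A circuit that sharpens all spins diffusively}\label{sec:removal}
Within the class of averaging circuits, the exponent $2$ cannot be improved even for small $s$. Take $q=2$ and the brickwork schedule, and initially mark all sites as \emph{active}. If both sites of a brick are active, measure the swap, and mark both inactive if the outcome is a singlet. At any other brick, exchange the two spins together with their marks, with probability $\frac12$. Both instruments are averaging.

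\begin{theorem}\label{thm:removal}
Start this circuit from any state of total spin $s$. After $t$ time steps, the number of active sites equals $2s$ with probability at least $1-L^2e^{-t/(2L^2)}$.
\end{theorem}

By \eqref{eq:test} and Theorem~\ref{thm:brick}, this circuit has $cL^2\le t_\#(0)\le CL^2\log L$.

\section{The brickwork circuit: Proof of Theorem~\ref{thm:brick}}
We prove the two sides of \eqref{eq:main} separately. They imply \eqref{eq:times}: the upper bound is immediate, and for the lower bound note that $e^{16\pi^2t/L^2}\le e^{4\pi^2}$ when $t\le m^2$.

\subsection{The lower bound}
Here we use Theorem~\ref{thm:general}, which is proved independently in Section~\ref{sec:general}. Its diagrams are $a=(L-m,m)$ and $b=(L-m+1,m-1)$, so $a_i=m\le b_k$ and
\[ F_t(s,s+1)\ge\Big(1+\frac{CL}{m\nu}\Big)^{-1}. \]
It remains to estimate $\nu$.

Let $Q_{\rm e},Q_{\rm o}$ be the projections that average over all even and all odd bricks. Then $Q=(Q_{\rm o}Q_{\rm e})^t$, so $\nu+1=\tr(Q_{\rm e}Q_{\rm o}Q_{\rm e})^{2t-1}$. On the range of $Q_{\rm e}$, the matrix $Q_{\rm e}Q_{\rm o}Q_{\rm e}$ is the random walk on a cycle of length $L/2$ with step probabilities $\frac14,\frac12,\frac14$. Its return probability after $n\ge1$ steps is at least $\binom{2n}{n}4^{-n}\ge1/(2\sqrt n)$. Therefore
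\begin{equation}\label{eq:return}
\nu+1\ge\frac{L}{6\sqrt t}.
\end{equation}
If $t\le L^2/144$, this gives $\nu\ge L/(12\sqrt t)$.

The walk also has the eigenvalue $\cos^2(2\pi/L)$, and $\cos x\ge e^{-x^2}$ on $[0,\pi/3]$. Hence $\nu\ge e^{-16\pi^2t/L^2}$ for all $t$. Using this when $t>L^2/144$, we get in both cases
\[ \frac L\nu\le12\sqrt t\,e^{16\pi^2t/L^2}, \]
which proves the lower bound. \qed

\subsection{The upper bound}\label{sec:upper}
Let $Y_j$ be the number of triplet outcomes minus the number of singlet outcomes in the $j$-th even layer. We show that the mean of $Y_j$ determines $s$, and then bound the variance of the time average.

The calculation takes place in the Euclidean space of real functions $\varphi(x,y)$ on unordered pairs of distinct sites. Let $E$ be the average over the group generated by the transpositions of the even bricks. Define $O$ in the same way from the odd bricks. Both are orthogonal projections. Write $x'$ for the partner of $x$ in its even brick.

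\begin{lemma}\label{lem:path}
If $E\varphi=\varphi$ and $\psi=(I-O)\varphi$, then for all $x\ne y$,
\[ |\varphi(x,y)-\varphi(x,x')|\le\sum_{z\ne x}|\psi(x,z)|. \]
\end{lemma}
\begin{proof}
Join $x'$ to $y$ by the arc of the ring that avoids $x$. Across an even brick $\{z,z+1\}$ of this arc, $\varphi(x,\cdot)$ does not change. Across an odd brick, $O\varphi(x,\cdot)$ does not change, so $\varphi(x,\cdot)$ changes by at most $|\psi(x,z)|+|\psi(x,z+1)|$. The odd bricks are disjoint, and the claim follows.
\end{proof}

Let $h$ be the indicator of the set of even bricks, minus the constant $1/(L-1)$. Then $Eh=h$. Put $R=EOE$, a positive semidefinite operator.

\begin{lemma}\label{lem:green}
We have $\sum_{n\ge0}\langle h,R^nh\rangle\le L^2/2$.
\end{lemma}
\begin{proof}
For $\varphi,\psi$ as in Lemma~\ref{lem:path},
\[ |\langle h,\varphi\rangle|=\frac12\Big|\sum_x\Big(\varphi(x,x')-\frac1{L-1}\sum_{y\ne x}\varphi(x,y)\Big)\Big|\le\sum_{\{x,z\}}|\psi(x,z)|\le\frac{L}{\sqrt2}\|\psi\|. \]
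Also $\|\psi\|^2=\langle\varphi,(I-R)\varphi\rangle$. Now take $\varphi=\sum_{n<n_0}R^nh$. Then $\|\psi\|^2=\langle\varphi,h-R^{n_0}h\rangle\le\langle\varphi,h\rangle$. Hence $\langle h,\varphi\rangle\le L^2/2$ for every $n_0$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
Put $H(\varphi)=\sum_{\{x,y\}}\varphi(x,y)\tau_{xy}$. Averaged over outcomes, an even layer maps $H(\varphi)$ to $H(E\varphi)$, and an odd layer maps it to $H(O\varphi)$. Both layers preserve $\rho_s$.

In terms of spin operators, $\tau_{xy}=\frac12+2\vec S_x\cdot\vec S_y$. So on the sector of spin $s$,
\begin{equation}\label{eq:casimir}
\sum_{\{x,y\}}\tau_{xy}=\theta_s:=s(s+1)+\frac{L(L-4)}4 .
\end{equation}
Let $G$ be the sum of the swaps over the even bricks. On this sector $G=H(h)+\theta_s/(L-1)$, and $\tr\rho_sH(h)=0$ by permutation symmetry.

The function $h$ lies in the space of those $\varphi$ with $\sum_{y\ne x}\varphi(x,y)=0$ for all $x$. This space is the irreducible module $S_{(L-2,2)}$, and it is preserved by $E$ and $O$. The form $\tr(\rho_sH(\varphi)H(\varphi'))$ is real, symmetric and permutation invariant. By Schur's lemma it equals $\gamma_s\langle\varphi,\varphi'\rangle$ on this space. Testing on the function with $H(\varphi)=\tau_{13}-\tau_{14}-\tau_{23}+\tau_{24}$ gives $0\le\gamma_s\le4$.

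For the operators $K_\om$ of a single even layer, and the corresponding count $Y$, the definition of the circuit gives
\[ \sum_\om Y(\om)K_\om^*K_\om=\sum_\om Y(\om)K_\om K_\om^*=pG,\qquad \sum_\om Y(\om)^2K_\om^*K_\om=p^2G^2+(p-p^2)\frac L2 . \]
Each $K_\om$ commutes with $\rho_s$. It follows that
\[ \E_sY_j=\frac{p\,\theta_s}{L-1},\qquad \Cov_s(Y_j,Y_l)=p^2\gamma_s\langle h,R^{|j-l|}h\rangle+(p-p^2)\frac L2\,\one_{j=l}. \]
By Lemma~\ref{lem:green}, the average $\bar Y=t^{-1}\sum_{j\le t}Y_j$ has variance at most $(4p^2L^2+pL/2)/t$ in every sector.

The means of $\bar Y$ in sectors $s$ and $s+1$ differ by $2p(s+1)/(L-1)$. Decide between the two sectors by comparing $\bar Y$ with the midpoint. By Chebyshev's inequality, each error probability is at most
\[ \eps=\frac{4L^2(L^2+L/p)}{(s+1)^2\,t}. \]
Now apply \eqref{eq:test}.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}: Slow modes hide the sector}\label{sec:general}
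We begin with the plan. Regard
\[ u_\om=K_\om\Pi_a/\sqrt{D_a},\qquad v_\om=K_\om\Pi_b/\sqrt{D_b} \]
as vectors in the Hilbert--Schmidt space of operators on $\HH$, so that $F(a,b)=\sum_\om\|u_\om\|\|v_\om\|$. We construct one linear map $Z$, independent of the record, which nearly sends each $u_\om$ to the same multiple of $v_\om$, and whose adjoint does the reverse. It is a sum over the slow modes, and its mean and variance are both of order $\nu$. The following second moment inequality then applies.

\begin{lemma}\label{lem:second}
For any linear map $Z$ with adjoint $Z^*$,
\[ \Big|\sum_\om\langle v_\om,Zu_\om\rangle\Big|^2\le F(a,b)\Big(\sum_\om\|Zu_\om\|^2\Big)^{1/2}\Big(\sum_\om\|Z^*v_\om\|^2\Big)^{1/2}. \]
\end{lemma}
\begin{proof}
The number $|\langle v,Zu\rangle|$ is bounded by both $\|v\|\|Zu\|$ and $\|u\|\|Z^*v\|$. So it is at most $(\|u\|\|v\|)^{1/2}(\|Zu\|\|Z^*v\|)^{1/2}$. Sum over $\om$ and use the Cauchy--Schwarz inequality twice.
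\end{proof}

Let $X^\al$ run over the $q^2$ matrix units. For $f\in\R^N$ define
\[ M_x^\al=\Pi_bX_x^\al\Pi_a,\qquad M^\al(f)=\sum_xf(x)M_x^\al . \]
Then $\|M^\al_x\|_{\rm op}\le1$, and $M^\al(\one)=0$ because $a\ne b$. The Gram matrix $\sum_\al\tr(M_x^\al M_y^{\al*})$ is therefore permutation invariant with zero row sums. Hence, for a constant $W\ge0$,
\begin{equation}\label{eq:gram}
\sum_\al\tr(M_x^\al M_y^{\al*})=W\,(I-J)(x,y),\qquad\text{and so}\qquad \sum_\al\|M^\al(f)\|^2\le W\|f\|^2 .
\end{equation}
Put $\kappa_a=W/D_a$ and $\kappa_b=W/D_b$. For a real $N\times N$ matrix $B$, define a linear map on operators by
\[ Z_B(Y)=\sum_\al\sum_{x,y}B(x,y)\,M_x^\al\,Y\,M_y^{\al*}. \]
We take $Z=Z_A$ with $A=Q-J$.

\begin{proposition}\label{prop:moments}
With $C_1=q^2(r+32)$,
\begin{align}
\sum_\om\langle v_\om,Zu_\om\rangle&=\sqrt{\kappa_a\kappa_b}\;\nu,\label{eq:m1}\\
\sum_\om\|Zu_\om\|^2&\le\kappa_a\kappa_b\,\nu^2+C_1\kappa_a\,\nu,\label{eq:m2}\\
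\sum_\om\|Z^*v_\om\|^2&\le\kappa_a\kappa_b\,\nu^2+C_1\kappa_b\,\nu.\label{eq:m3}
\end{align}
\end{proposition}

The proof of the theorem needs two facts from representation theory. We state them now and prove them at the end of the section.

\begin{lemma}\label{lem:static}
If $B$ is real and symmetric with zero row sums, then
\[ \|Z_B(\Pi_a)\|^2\le\kappa_b^2D_b\,(\tr B)^2+32q^2W\|B\|^2 . \]
\end{lemma}

\begin{lemma}\label{lem:kappa}
We have $\kappa_a\ge4^{1-q}a_i/N$ and $\kappa_b\ge4^{1-q}b_k/N$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Define $A_T=A$ and $A_{j-1}=Q_jA_j$. Since $QJ=JQ=J$, we have $A_0=Q^{\mathsf T}A=A^{\mathsf T}A$. This matrix is symmetric with zero row sums. Moreover $\|A\|_{\rm op}\le1$, so
\begin{equation}\label{eq:A0}
\tr A_0=\nu,\qquad\|A_0\|^2\le\nu .
\end{equation}

\underline{One step.} Fix the outcomes before step $j$, and let $(K_\eta)$ be the instrument then used on $e_j$. Each $K_\eta$ commutes with $\Pi_a$ and $\Pi_b$. The averaging property therefore gives $\sum_\eta K_\eta^*M^\al(f)K_\eta=M^\al(Q_jf)$. Applying this to the columns of a matrix $B$, we obtain
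\begin{equation}\label{eq:step}
\sum_\eta K_\eta^*\,Z_B(K_\eta Y)=Z_{Q_jB}(Y)\qquad\text{for every operator }Y .
\end{equation}

If $f$ is constant on $e_j$, then $M^\al(f)$ commutes with $K_\eta$, because $K_\eta$ is invariant and acts only on $e_j$. The columns of $A_{j-1}$ are constant on $e_j$. Writing $\Delta_j=A_j-A_{j-1}$, we get
\[ Z_{A_j}(K_\eta Y)=K_\eta Z_{A_{j-1}}(Y)+Z_{\Delta_j}(K_\eta Y). \]
Take squared norms and sum over $\eta$. The cross term vanishes by \eqref{eq:step}, since $Q_j\Delta_j=0$. Thus
\begin{equation}\label{eq:pyth}
\sum_\eta\|Z_{A_j}(K_\eta Y)\|^2=\|Z_{A_{j-1}}(Y)\|^2+\sum_\eta\|Z_{\Delta_j}(K_\eta Y)\|^2 .
\end{equation}

Let $g_x$ be row $x$ of $\Delta_j$. It vanishes unless $x\in e_j$. So
\[ Z_{\Delta_j}(K_\eta Y)=\sum_\al\sum_{x\in e_j}M_x^\al K_\eta Y M^\al(g_x)^* \]
is a sum of at most $q^2r$ terms. Using $\|M_x^\al\|_{\rm op}\le1$ and $\sum_\eta K_\eta^*K_\eta=I$, we find
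\begin{equation}\label{eq:err}
\sum_\eta\|Z_{\Delta_j}(K_\eta Y)\|^2\le q^2r\sum_{\al,x}\|YM^\al(g_x)^*\|^2 .
\end{equation}

\underline{The mean.} Apply \eqref{eq:step} for $j=T,T-1,\dots,1$. This is legitimate for an adaptive circuit, as the matrices $A_j$ do not depend on the outcomes. By \eqref{eq:gram} and \eqref{eq:A0},
\[ \sum_\om\langle v_\om,Zu_\om\rangle=\frac{\tr\big(\Pi_bZ_{A_0}(\Pi_a)\big)}{\sqrt{D_aD_b}}=\frac{W\nu}{\sqrt{D_aD_b}} . \]
This is \eqref{eq:m1}.

\underline{The second moments.} In \eqref{eq:pyth} and \eqref{eq:err} take $Y=K_{\om_{j-1}}\cdots K_{\om_1}\Pi_a/\sqrt{D_a}$, and sum over $\om_1,\dots,\om_{j-1}$. The operators $Y^*Y$ sum to $\rho_a$. By \eqref{eq:gram}, the right side of \eqref{eq:err} then sums to at most $q^2r\kappa_a\|\Delta_j\|^2$.

Since $Q_j$ is an orthogonal projection, $\|\Delta_j\|^2=\|A_j\|^2-\|A_{j-1}\|^2$. These terms add up to at most $\|A\|^2=\nu$. Iterating \eqref{eq:pyth} therefore gives
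\[ \sum_\om\|Zu_\om\|^2\le\frac{\|Z_{A_0}(\Pi_a)\|^2}{D_a}+q^2r\kappa_a\nu . \]
Now \eqref{eq:m2} follows from Lemma~\ref{lem:static}, \eqref{eq:A0} and the identity $\kappa_bD_b=\kappa_aD_a$.

Finally, $Z^*(Y)=\sum_\al\sum_{x,y}A(x,y)M_x^{\al*}YM_y^\al$, and the set of matrix units is closed under adjoints. So $Z^*$ is the map $Z$ with $a$ and $b$ exchanged. This exchange leaves $W$ unchanged and turns \eqref{eq:m2} into \eqref{eq:m3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:second} and Proposition~\ref{prop:moments} give
\[ F(a,b)\ge\Big(1+\frac{C_1}{\kappa_a\nu}\Big)^{-1/2}\Big(1+\frac{C_1}{\kappa_b\nu}\Big)^{-1/2}. \]
Insert the bounds of Lemma~\ref{lem:kappa}.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Write $\Phi(B)=Z_B(\Pi_a)=\sum_\al\sum_{x,y}B(x,y)M_x^\al M_y^{\al*}$. Under permutations of the sites, the symmetric matrices with zero row sums form the symmetric square of $S_{(N-1,1)}$. This splits into three inequivalent irreducible modules,
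\[ U_0\cong S_{(N)},\qquad U_1\cong S_{(N-1,1)},\qquad U_2\cong S_{(N-2,2)} . \]
Here $U_0$ is spanned by $I-J$, and $U_2$ consists of the matrices with zero diagonal. The quadratic form $\|\Phi(B)\|^2$ is permutation invariant. By Schur's lemma there are $\beta_1,\beta_2\ge0$ such that
\[ \|\Phi(B)\|^2=\|\Phi(B_0)\|^2+\beta_1\|B_1\|^2+\beta_2\|B_2\|^2, \]
where $B_l$ is the component of $B$ in $U_l$.

The operator $\Phi(I-J)$ is supported on sector $b$ and commutes with permutations. It also commutes with $\SU(q)$, because $\sum_\al X^\al\otimes X^{\al*}$ is the swap. As $V_b\otimes S_b$ is irreducible under the joint action, $\Phi(I-J)$ is a multiple of $\Pi_b$. Its trace is $W(N-1)$ by \eqref{eq:gram}. Since $B_0=\frac{\tr B}{N-1}(I-J)$, we get $\Phi(B_0)=\kappa_b(\tr B)\Pi_b$. This gives the first term of the bound.

To bound $\beta_1$ and $\beta_2$, it suffices to test one matrix for each. For $f,g\in\R^N$, \eqref{eq:gram} gives
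\[ \|\Phi(fg^{\mathsf T})\|\le\sum_\al\|M^\al(f)\|_{\rm op}\|M^\al(g)\|\le q\sqrt W\,\|f\|_{\ell^1}\|g\| . \]
First take $f=\delta_1-\delta_2$, $g=\delta_3-\delta_4$ and $B=fg^{\mathsf T}+gf^{\mathsf T}\in U_2$. Then $\|B\|^2=8$ and $\|\Phi(B)\|^2\le32q^2W$. So $\beta_2\le4q^2W$.

Next take $f=\delta_1-\one/N$ and $B=ff^{\mathsf T}$, for which $\|\Phi(B)\|^2\le4q^2W$. The components $B_0$ and $B_2$ have constant diagonal. Hence
\[ B_1(1,1)-B_1(2,2)=B(1,1)-B(2,2)=1-2/N\ge1/2 . \]
Thus $\|B_1\|^2\ge1/8$ and $\beta_1\le32q^2W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
Write $d_a=\dim V_a$ and $f_a=\dim S_a$, and let $\tr_1$ be the partial trace over site $1$. We have $\sum_\al X_1^\al YX_1^{\al*}=I\otimes\tr_1Y$. Taking $x=y=1$ in \eqref{eq:gram} therefore gives
\[ W\ge\tr\big((\tr_1\Pi_a)(\tr_1\Pi_b)\big). \]
By Pieri's rule, $V_a$ occurs in $\C^q\otimes V_c$ exactly once if $c$ is $a$ with one box removed, and otherwise not at all. Schur's lemma then gives $\tr_1\Pi_a=\sum_c(d_a/d_c)\Pi_c$, summed over these $c$. Exactly one diagram $c$ appears for both $a$ and $b$, namely $a$ with the box in row $i$ removed. Hence $W\ge d_ad_bf_c/d_c$.

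Put $\ell_n=c_n+q-n$ for $1\le n\le q$. The dimension formulas of Weyl and Frobenius \cite{FH} read
\[ d_c=\frac{\prod_{n<n'}(\ell_n-\ell_{n'})}{1!\,2!\cdots(q-1)!},\qquad f_c=\frac{(N-1)!\,\prod_{n<n'}(\ell_n-\ell_{n'})}{\ell_1!\cdots\ell_q!}. \]
Passing from $c$ to $a$ increases $\ell_i$ by one. So $f_a/d_a=\frac{N}{\ell_i+1}\,f_c/d_c$, and
\[ \kappa_a=\frac W{d_af_a}\ge\frac{d_b}{d_a}\cdot\frac{\ell_i+1}N\ge\frac{d_b}{d_a}\cdot\frac{a_i}N . \]
In passing from $d_c$ to $d_a$ or to $d_b$, exactly $q-1$ positive integer factors change by one, and they remain positive. Each changes by a factor between $\frac12$ and $2$, so $d_b/d_a\ge4^{1-q}$. The bound on $\kappa_b$ is symmetric.
\end{proof}

\section{Removing singlets: Proof of Theorem~\ref{thm:removal}}
At all times the inactive sites carry a product of singlets, so the active sites have total spin $s$. Their number $n$ is even and at least $2s$. Let $P_{xy}=\frac12(I-\tau_{xy})$ be the singlet projection. By \eqref{eq:casimir} with $n$ in place of $L$, the sum of $P_{xy}$ over all active pairs acts on the state as
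\[ \frac12\Big(\frac n2\Big(\frac n2+1\Big)-s(s+1)\Big). \]
This is $0$ if $n=2s$, and at least $1$ otherwise. Let $\rho$ be the state given the record, and define
\[ w(x,y)=\E\big[\one\{x\text{ and }y\text{ are active}\}\,\tr(\rho P_{xy})\big]. \]
Then $\P(n\ne2s)\le\sum_{\{x,y\}}w(x,y)$.

Consider one brick $e$, with transposition $\sigma$, and let $w'$ be the new value of $w$. We claim that
\begin{equation}\label{eq:sub}
w'(e)=0,\qquad w'(x,y)\le\tfrac12\big(w(x,y)+w(\sigma x,\sigma y)\big)\quad\text{for all pairs }\{x,y\} .
\end{equation}
For the first assertion, note that if both sites of $e$ are active afterwards, they have just been found in a triplet.

For the second, condition on the past. If some site of $e$ is inactive, spins and marks are exchanged with probability $\frac12$, which gives equality. If both are active, then $\{x,y\}$ is active exactly when $\{\sigma x,\sigma y\}$ is. Averaging over the two outcomes replaces $P_{xy}$ by $\frac12(P_{xy}+P_{\sigma x\,\sigma y})$, and deactivating sites only removes nonnegative terms. This proves \eqref{eq:sub}.

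We now use the projections $E,O$ of Section~\ref{sec:upper}. Let $\Gamma$ be multiplication by the indicator of the pairs that are not even bricks. It commutes with $E$, so $\Gamma E$ is an orthogonal projection. Initially $w\le1$. By \eqref{eq:sub}, after $t$ time steps we have $w\le(O\Gamma E)^t\one$ pointwise.

Let $\varphi$ be in the range of $\Gamma E$, and put $\psi=(I-O)\varphi$. Since $\varphi(x,x')=0$, Lemma~\ref{lem:path} gives $\varphi(x,y)^2\le L\sum_z\psi(x,z)^2$. Summing over $x,y$ yields $\|\varphi\|^2\le L^2\|\psi\|^2$. Hence
\[ \|O\varphi\|^2=\|\varphi\|^2-\|\psi\|^2\le(1-L^{-2})\|\varphi\|^2 , \]
and so $\|O\Gamma E\|_{\rm op}\le e^{-1/(2L^2)}$. We conclude that
\[ \P(n\ne2s)\le\langle\one,(O\Gamma E)^t\one\rangle\le\binom L2e^{-t/(2L^2)} , \]
which proves the theorem. \qed

\section{Appendix: Sharpening measured by an ancilla}
In \cite{Maj}, sharpening is detected by preparing $(|0\rangle\otimes\xi+|1\rangle\otimes\xi')/\sqrt2$, where $\xi,\xi'$ are scrambled states of different total spin, and following the entropy of the extra qubit. Our lower bound carries over to this criterion. We model the scrambling by taking $\xi,\xi'$ to be independent uniformly random unit vectors with $S^z=0$ and total spins $s$ and $s+1$.

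\begin{lemma}
The expected entropy of the ancilla, given $\xi$, $\xi'$ and the record, is at least $\frac{\pi^2\log2}{16}F(s,s+1)^2$.
\end{lemma}
\begin{proof}
Put $x_\om=\|K_\om\xi\|^2$ and $y_\om=\|K_\om\xi'\|^2$. The record $\om$ has probability $(x_\om+y_\om)/2$. The vectors $K_\om\xi$ and $K_\om\xi'$ are orthogonal, so the state of the ancilla has eigenvalues $z$ and $1-z$, where $z=x_\om/(x_\om+y_\om)$. Its entropy is at least $4z(1-z)\log2$. By Jensen's inequality, the expected entropy is at least
\[ \log2\,\Big(\sum_\om\E\sqrt{x_\om}\ \E\sqrt{y_\om}\Big)^2 . \]

Write $\xi=g/\|g\|$, where $g$ is a standard complex Gaussian vector in the subspace with spin $s$ and $S^z=0$. Let this subspace have dimension $n$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $K_\om^*K_\om$ on it. Since $K_\om$ is invariant, $\sum_l\lambda_l=n\P_s(\om)$. The norm $\|g\|$ is independent of $\xi$ and has mean at most $\sqrt n$. By concavity of the square root,
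\[ \sqrt n\,\E\sqrt{x_\om}\ge\E\Big(\sum_l\lambda_l|g_l|^2\Big)^{1/2}\ge\Big(\sum_l\lambda_l\Big)^{1/2}\E|g_1|=\frac{\sqrt\pi}2\sqrt{n\P_s(\om)} . \]
The same bound holds for $y_\om$ with $\P_{s+1}$, and the lemma follows.
\end{proof}

For $s=0$, Theorem~\ref{thm:brick} now shows that the expected ancilla entropy in the random brickwork circuit is at least $c\,e^{-Ct/L^2}$, at all times and all measurement rates.

\end{document}
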